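\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dk}{\frac{d^3k}{(2\pi)^3}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\begin{document}

\title{\bf On the Order of the Phase Transition\\ in the Non--equilibrium Early Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compute the effective potential of the abelian Higgs model to order $e^3$ for an arbitrary isotropic momentum distribution. Besides the quasi--particle terms considered so far it contains a universal contribution from the Landau cut, fixed by the screening mass and an effective temperature $T_*$. We prove that this contribution is strictly convex in $\phi^2$, and that at this order a range of couplings with a first order transition exists if and only if plasma oscillations are excited. An initial state of uncorrelated particles does excite them. In the collisionless, adiabatic limit the potential then has the equilibrium cubic term, with $T$ replaced by $T_*$. In this limit the transition is of first order for every distribution, including the uniform one, for which it had been found to be of second order.
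\end{abstract}

\section{Introduction}

At the earliest times the universe expands too fast for scattering to keep it thermal, and a symmetry may break while the particles still have their initial momentum distribution. In equilibrium, a weakly coupled gauge theory with a light Higgs field has a first order transition, because magnetic fluctuations generate a cubic term in the effective potential \cite{HLM,AE}. Elmfors, Enqvist and Vilja \cite{EEV} asked what becomes of this term out of equilibrium. They took uncorrelated particles, uniformly distributed up to a maximal momentum, and inserted this distribution in the one--loop potential of the abelian Higgs model. They found no cubic term and attributed this to the absence of the Bose--Einstein infra--red singularity. They concluded that the transition is of second order, or at most very weakly of first order.

Later work on non--equilibrium potentials has kept the description in terms of quasi--particles. Thermal occupation numbers which stay frozen while the masses change were studied in \cite{RV}, and the potential during thermalization after inflation was estimated in \cite{MY}. Recently the abelian Higgs model was treated out of chemical equilibrium, with screening included through static mass shifts \cite{CKMR}. First order non--thermal transitions are known from simulations of preheating \cite{KKLT}, where the occupation numbers are very large. It is also known that collisions build up a thermal soft tail \cite{KM}. Neither mechanism operates in the setting of \cite{EEV} before collisions set in.

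The quasi--particle description is, however, incomplete. Charged particles carry fluctuating currents, and these generate soft gauge fields whether or not the plasma is thermal. For an isotropic distribution such fields are governed by an effective temperature $T_*$ \cite{AMY}. They have been derived from an initial value problem in \cite{BI,Mrow}, and in equilibrium they make up most of the long wavelength magnetic field \cite{ASY}. Their effect on the potential is of order $e^3$, while the terms found in \cite{EEV} beyond the mass correction are of order $e^4$. To our knowledge this effect has not been computed out of equilibrium.

Here we obtain the potential at order $e^3$ for any isotropic distribution, \eq{U}, and use it to determine the order of the transition. If no plasma oscillations are present the transition is continuous, so that under this extra hypothesis the conclusion of \cite{EEV} extends to all distributions. The initial state used in \cite{EEV} does not satisfy the hypothesis. We solve for its evolution and find that the cubic term is restored, \eq{cubic}.

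\section{Soft dynamics}\label{soft}

Let us use the normalization of \cite{EEV},
\begin{equation}
{\cal L}=-\frac14F^2+|D_\mu\Phi|^2+\mu^2|\Phi|^2-\frac{\lambda}{3!}|\Phi|^4\ ,
\qquad \phi=\sqrt2\,|\Phi|\ ,
\end{equation}
and write $s=M^2=e^2\phi^2$ for the squared gauge boson mass. In a flat, radiation dominated universe the conformally rescaled fields obey flat space equations, except that $\mu^2$ is multiplied by the square of the scale factor. We use these variables throughout, so that $t$ is conformal time and the distributions do not redshift.

The charged particles, of charges $eY_i$, have bounded isotropic distributions $f_i(p)$ with a typical momentum $\bar p$. They are the same for particles and antiparticles and are otherwise arbitrary. Only two moments will appear,
\begin{equation}\label{mT}
m_D^2=2e^2\sum_iY_i^2\int\frac{d^3p}{(2\pi)^3}\frac{f_i}{p}\ ,\qquad
T_*m_D^2=e^2\sum_iY_i^2\int\frac{d^3p}{(2\pi)^3}f_i(1\pm f_i)\ .
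\end{equation}
The sums run over particle and antiparticle states, and the upper sign is for bosons. In equilibrium $T_*=T$. For the uniform distribution $f=f_0\,\theta(p_{\rm max}-p)$ of the Higgs quanta,
\begin{equation}\label{unif}
m_D^2=\frac{e^2f_0\,p_{\rm max}^2}{\pi^2}\ ,\qquad T_*=\frac{1+f_0}{3}\,p_{\rm max}\ .
\end{equation}

Gauge fields with $k\sim m_D$ are described by the hard loop equations \cite{BI,RH}. We define $m_D^2W({\bf x},{\bf v})=e\sum_iY_i\int p^2dp\,\delta f_i/2\pi^2$, where $\delta f_i$ is the fluctuation of the phase space density and ${\bf v}={\bf p}/p$. The linearized Vlasov and field equations in a constant background are then
\begin{equation}\label{eom}
(\pa_t+{\bf v}\cdot\nabla)W={\bf v}\cdot{\bf E}\ ,\qquad
\pa_\mu F^{\mu\nu}+sA^\nu=m_D^2\,\overline{v^\nu W}\ .
\end{equation}
A bar denotes the average over directions, $v^\nu=(1,{\bf v})$, and $A^\nu$ is the gauge invariant combination of the potential and the phase of $\Phi$. These equations conserve the positive energy
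\begin{equation}\label{energy}
{\cal E}=\frac12\int d^3x\left[{\bf E}^2+{\bf B}^2+s({\bf A}^2+A_0^2)+m_D^2\,\overline{W^2}\,\right]\ ,
\end{equation}
in which $sA_0=m_D^2\overline W-\nabla\cdot{\bf E}$ by Gauss's law. Hence, at fixed canonical variables, $\pa{\cal E}/\pa s=\frac12\int d^3x\,({\bf A}^2-A_0^2)$.

For uncorrelated particles the occupation numbers of different states fluctuate independently, with variance $f_i(1\pm f_i)$. By \eq{mT} this gives
\begin{equation}\label{noise}
\langle W({\bf x},{\bf v})W({\bf x}',{\bf v}')\rangle=
\frac{T_*}{m_D^2}\,4\pi\,\delta^2({\bf v}-{\bf v}')\,\delta^3({\bf x}-{\bf x}')\ .
\end{equation}

Our approximation is the following. We let $e\to0$ with $M/m_D$ and $\lambda/e^3$ fixed, so that $\phi\sim T_*\sim\bar p$, and keep the terms of order $e^3\bar p^4$ in the potential. Since $\langle A^2\rangle\sim T_*m_D$, the self--couplings of the soft fields enter at higher order. So do the soft loop of the radial mode and the dependence of the hard loops on $\phi$. We neglect collisions, whose largest rate is of order $e^2T_*$. Finally, $\phi$ is homogeneous and varies slowly, and each Fourier mode is treated in the adiabatic limit. For evolution over a time $t$ we thus assume
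\begin{equation}\label{window}
e^2T_*\ll t^{-1}\ll m_D\ .
\end{equation}
All results below refer to this approximation. We set $m_D=1$, except in the final formulae.

\section{Ensemble corrections}\label{ens}

The force on the condensate defines the effective potential,
\begin{equation}\label{V}
V(s)=\beta s+\frac{\lambda s^2}{24e^4}+U(s)\ ,\qquad
U'(s)=\frac12\langle{\bf A}^2-A_0^2\rangle_{\rm soft}\ .
\end{equation}
The coefficient $\beta$ contains $-\mu^2$ and the ensemble mass due to the hard particles, and it decreases as the universe expands. Terms in $U$ which are linear in $s$ can be absorbed in $\beta$.

For a given ${\bf k}$ write $x=\om/k$ and $c=\hat{\bf k}\cdot{\bf v}$. The solution for $W$ is the sum of the freely streaming initial fluctuation, $W(0)e^{-ikct}$, and an induced part. The latter gives the usual self--energies
\begin{equation}\label{Pi}
\Pi_L=(x^2-1)\,q\ ,\qquad
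\Pi_T=\frac{1-\Pi_L}{2}=\frac12\,\overline{\frac{(1-c^2)x^2}{x^2-c^2}}\ ,
\end{equation}
where
\begin{equation}\label{q}
q(x)=\frac x2\ln\frac{x+1}{x-1}-1=\sum_{j\ge1}\frac{x^{-2j}}{2j+1}\ ,
\end{equation}
and the series holds for $x>1$. The retarded propagators are
\begin{equation}
D_a=\frac1{s-S_a(\om)}\ ,\qquad S_a(\om)=\om^2-k^2-\Pi_a(\om/k)\ ,\qquad a=T,L
\end{equation}
(see \cite{Tang,EL} for their equilibrium counterparts in the broken phase). On the upper side of the Landau cut, $|x|<1$, we have
\begin{equation}
\im\Pi_T=-u\ ,\qquad \im\Pi_L=2u\ ,\qquad u=\frac\pi4\,x(1-x^2)\ .
\end{equation}

The freely streaming particles provide a transverse current $j_T$ and a charge density $\rho$. By \eq{noise} these are stationary, with spectral densities $\pi T_*(1-x^2)/2k$ and $\pi T_*/k$ for $|\om|<k$. They drive the fields $A_T=D_Tj_T$, $A_0=D_L\rho$ and $A_L=xA_0$. The spectral densities of the driven fields are therefore
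\begin{equation}\label{fdt}
\langle A_T^2\rangle_\om=\frac{2T_*}{\om}\,\im D_T\ ,\qquad
\langle A_L^2-A_0^2\rangle_\om=\frac{2T_*}{\om}\,\im D_L\ ,\qquad |\om|<k\ .
\end{equation}

For $s>0$ there is no pole on the cut, since $\im\Pi_a\ne0$ for $0<|x|<1$ and $D_a^{-1}>0$ at $x=0,\pm1$. Complex poles are excluded by the conservation of \eq{energy}. On $x>1$, \eq{Pi} shows that $\Pi_T$ is convex and decreases from $1/2$ to $1/3$, so that $\Pi_L$ is concave and increases from $0$ to $1/3$. Each propagator thus has exactly one pair of poles $\pm\om_a(k,s)$, with $\om_a>k$. These are the plasma oscillations, or plasmons, and they are undamped.

At late times the field is the sum of the driven part and the free oscillations. The transients, and the correlations between the two parts, are Fourier integrals over the cut and vanish by the Riemann--Lebesgue lemma. An oscillation of mean energy $\epsilon_a$ has the adiabatic invariant $n_a(k)=\epsilon_a/\om_a$, and it contributes $n_a\,\pa_s\om_a$ to $\langle\pa{\cal E}/\pa s\rangle$.

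It remains to integrate \eq{fdt}. At fixed $x$ we use
\begin{equation}
\int\dk\,\im\frac1{k^2(1-x^2)+s+\Pi_a}=-\frac{\im\sqrt{s+\Pi_a}}{4\pi(1-x^2)^{3/2}}\ .
\end{equation}
For a function $g(z)$ let us define
\begin{equation}\label{I}
I_a[g]=\int_0^1\frac{dx\ \im g(\Pi_a)}{x(1-x^2)^{3/2}}\ ,\qquad I[g]=2I_T[g]+I_L[g]\ .
\end{equation}
The cut then contributes $-(T_*/4\pi^2)I[\sqrt{s+z}\,]$ to $U'$, and we arrive at
\begin{equation}\label{U}
\begin{split}
U(s)&=V_c(s)+\int\dk\Bigl[2n_T(k)\,\om_T(k,s)+n_L(k)\,\om_L(k,s)\Bigr]\ ,\\
V_c(s)&=-\frac{T_*m_D^3}{6\pi^2}\,I\Bigl[\bigl(M^2/m_D^2+z\bigr)^{3/2}\Bigr]\ .
\end{split}
\end{equation}
The integral generalizes the frozen quasi--particle potential of \cite{RV}. At order $e^3$ only occupation numbers of order $T_*/m_D\sim1/e$ count in it. The term $V_c$ is the one missing from the quasi--particle treatments.

As a check, the dispersion relation for $D_a$ gives
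\begin{equation}\label{sum}
\frac12\int_{-k}^k\frac{d\om}{2\pi}\frac{2T_*}{\om}\,\im D_a
=\frac{T_*}{2}D_a(\om=0)-T_*\,\pa_s\ln\om_a\ .
\end{equation}
If the plasmons are kept at $\epsilon_a=T_*$ for all $s$, their force cancels the last term. We then recover the equilibrium ring potential $-T_*[2M^3+(M^2+m_D^2)^{3/2}]/12\pi$. The corresponding split of the equilibrium free energy into pole and cut terms is familiar from \cite{ABS}.

\section{Cut and pole terms}\label{conv}

The order of the transition depends on the sign of $U''(s)$. We now show that the two terms in \eq{U} have opposite curvatures for all $s>0$.

Let $g$ be analytic outside $(-\infty,-s]$ and real on the rest of the real axis. In the open first quadrant of the $x$ plane \eq{Pi} gives $\im\Pi_T<0<\im\Pi_L$, so that
\[
\frac{g(\Pi_a(x))-g(\Pi_a(1))}{x(1-x^2)^{3/2}}
\]
is analytic there. We integrate it around the quadrant and take the imaginary part. The imaginary axis gives a real contribution, and the large arc gives none. The singularity at $x=1$ is integrable. The quarter circle at the origin and the ray $x>1$ leave
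\begin{equation}\label{real}
I_a[g]=\int d\nu\,\bigl[g(\Pi_a(x))-g(\Pi_a(1))\bigr]
+\frac\pi2\bigl[g(\Pi_a(0))-g(\Pi_a(1))\bigr]\ ,
\end{equation}
where $d\nu=dx/[x(x^2-1)^{3/2}]$ on $x>1$, $\Pi_T(0)=0$ and $\Pi_L(0)=1$. With $\ell=\Pi_L(x)\in(0,1/3)$ we therefore have
\begin{equation}\label{real2}
\begin{split}
I[g]={}&\int d\nu\Bigl[g(\ell)-g(0)+2g\bigl(\tfrac{1-\ell}2\bigr)-2g\bigl(\tfrac12\bigr)\Bigr]\\
&+\frac\pi2\Bigl[g(0)+g(1)-2g\bigl(\tfrac12\bigr)\Bigr]\ .
\end{split}
\end{equation}
Directly from \eq{I}, $I_L[z]=\pi^2/4$. Comparing with \eq{real} we obtain $\int d\nu\,\ell=\pi^2/4-\pi/2$.

We also need the low moments of $I$. Write $\delta=\Pi_T-1/3$, which equals $b-iu$ on the cut, so that $\Pi_L-1/3=-2\delta$. For $n\ge1$ the function $\delta^n/\sqrt{1-x^2}$ is analytic in the upper half plane and decays as $x^{-2n-1}$. It is imaginary for real $|x|>1$. Hence its real part, which is even in $x$, integrates to zero over $(0,1)$. The cases $n=1,2$ give
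\begin{equation}
\int_0^1\frac{b\,dx}{\sqrt{1-x^2}}=0\ ,\qquad
\int_0^1\frac{b^2dx}{\sqrt{1-x^2}}=\int_0^1\frac{u^2dx}{\sqrt{1-x^2}}=\frac{\pi^3}{512}\ .
\end{equation}
Since $2\delta^n+(-2\delta)^n$ equals $0$, $6\delta^2$ and $-6\delta^3$ for $n=1,2,3$, it follows that
\begin{equation}\label{mom}
I[1]=I[z]=I[z^2]=0\ ,\qquad
I[z^3]=\frac{3\pi}2\int_0^1\frac{(3b^2-u^2)\,dx}{\sqrt{1-x^2}}=\frac{3\pi^4}{512}\ .
\end{equation}

Both brackets in \eq{real2} vanish on linear functions. Inserting Taylor's formula with integral remainder, we find $I[g]=\int_0^1P(z)g''(z)\,dz$ with
\begin{equation}
P(z)=\frac\pi2\min(z,1-z)-\theta(\tfrac12-z)\int d\nu\,\min(z,\ell,1-2z)\ .
\end{equation}
This kernel changes sign exactly once. For $0<z\le1/3$ we have $\min(z,\ell,1-2z)\ge3z\ell$, and since $3(\pi^2/4-\pi/2)>\pi/2$, $P$ is negative. For $1/3\le z\le1/2$ it equals $\pi z/2-\int d\nu\min(\ell,1-2z)$, which is strictly increasing. For $1/2\le z<1$ it is positive.

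By \eq{mom} the integral of $P$ vanishes. Therefore $R(z)=-\int_0^zP$ is strictly positive on $(0,1)$ and zero at both ends, and
\begin{equation}
I[g]=\int_0^1R(z)\,g'''(z)\,dz\ ,\qquad \int_0^1R(z)\,dz=\frac{I[z^3]}6=\frac{\pi^4}{1024}\ .
\end{equation}
We apply this to $V_c''=-(T_*/8\pi^2)I[(s+z)^{-1/2}]$ and obtain
\begin{equation}
V_c''(s)=\frac{15T_*}{64\pi^2}\int_0^1\frac{R(z)\,dz}{(s+z)^{7/2}}\ .
\end{equation}
The cut term is thus strictly convex, with
\begin{equation}\label{Vc}
\frac{C\,T_*m_D^6}{(M^2+m_D^2)^{7/2}}<V_c''(s)<\frac{C\,T_*m_D^6}{M^7}\ ,
\qquad C=\frac{15\pi^2}{65536}\ .
\end{equation}

Let us turn to the poles. From $S_a(\om_a)=s$ we have $\pa_s\om_a=1/S_a'$ and $\pa_s^2\om_a=-S_a''/S_a'^{\,3}$. Differentiating \eq{q} gives $(x^2-1)q'=-2\Pi_T/x$, and hence $(x^2-1)\Pi_T''=2(\Pi_T-\Pi_L)$. With $\Delta=\om^2-k^2=s+\Pi_a$ on the branch $a$, we find
\begin{align}
S_T'&=2\om+\frac{\om\Pi_L}{\Delta}-\frac{\Pi_T}{\om}\ ,&
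S_T''&=\frac{2(s+\Pi_L)}{\Delta}\ ,\label{ST}\\
S_L'&=\frac{2\om s}{\Delta}+\frac{2\Pi_T}{\om}\ ,&
S_L''&=2+\frac{4(\Pi_T-\Pi_L)}{\Delta}\ .\label{SL}
\end{align}
Here $S_T'\ge2\om$, because $\Pi_T$ is decreasing. Moreover $0<S_T''\le2\le S_L''\le2+2/\Delta$. All four derivatives are positive, so that
\begin{equation}\label{concave}
\pa_s^2\om_T<0\ ,\qquad \pa_s^2\om_L<0\ .
\end{equation}
Every plasmon therefore lowers $U''$. As $s\to\infty$, both second derivatives behave as $-1/4M^3$, uniformly for bounded $k$.

\section{Evolution of the initial fluctuations}\label{init}

One might expect that a state with $f\sim1$ has $n_a\sim1$, so that the pole terms could be dropped. This is not so. Uncorrelated particles do not yet carry their screening clouds, and the plasma rings when the clouds form. In \cite{Mrow} the initial fluctuations were taken to die out, but for massless particles in the hard loop approximation the poles are undamped and the ringing persists.

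Let us start, as in \cite{EEV}, at a time $t_0\ll1/m_D$ in the symmetric phase, $s=0$. The field $W$ has the correlations of \eq{noise}. The transverse fields contain of order one quantum per mode, which is negligible. The longitudinal field is fixed by Gauss's law. We shall allow the variance of the charge density $\overline W$ to be reduced by any factor $0\le\xi(k)\le1$, keeping it independent of the higher multipoles. The state of \cite{EEV} has $\xi=1$, while $\xi=0$ describes a locally neutral state.

The evolution is unitary in the norm defined by \eq{energy}. The mean energy of a plasmon is therefore the variance of the projection of the initial data on the normalized eigenvector. By \eq{noise}, any unit vector which lies along $W$ and has no monopole component has variance $T_*$.

For a transverse mode with polarization $\boldsymbol\varepsilon$ the eigenvector is
\[
A=1\ ,\qquad E=i\om\ ,\qquad W=-\frac{\om\,\boldsymbol\varepsilon\cdot{\bf v}}{\om-kc}\ .
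\]
It has $\overline{|W|^2}=\Pi_T-\om\,\pa_\om\Pi_T$, and its squared norm is $\om^2+k^2+\overline{|W|^2}=\om S_T'$. Denoting the frequency at $s=0$ by $\om_0$, we obtain
\begin{equation}\label{eT}
\epsilon_T=T_*\left[1-\frac{\om_0^2+k^2}{\om_0S_T'(\om_0)}\right]\ ,\qquad
\frac{T_*\Pi_T}{2\om_0^2}\le\epsilon_T<T_*\ ,
\end{equation}
where the lower bound follows from $S_T'\ge2\om$.

For the longitudinal mode the eigenvector is $E=1$, $W=ic/(\om-kc)$, and the dispersion relation is $q=k^2$. Using $\overline{c^2/(x-c)^2}=1/(x^2-1)-2q$, its squared norm is $1/\Delta_0-1$, where $\Delta_0=\om_0^2-k^2\le1/3$. The monopole part consists of $E=1$ and $\overline W=ik$. It carries the fraction $w=(1+k^2)\Delta_0/(1-\Delta_0)$ of the squared norm. Because of Gauss's law the initial variance along the monopole direction is $\xi T_*(1+k^{-2})$. Hence
\begin{equation}\label{eL}
\epsilon_L=T_*\Bigl[1-w+\xi(1+k^{-2})\,w\Bigr]\ ,\qquad
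|\epsilon_L-T_*|\le3T_*(k^2+k^{-2})\Delta_0\ .
\end{equation}

The series in \eq{q} is bounded term by term by that of a logarithm,
\begin{equation}\label{qb}
q\le\frac12\ln\frac{x^2}{x^2-1}=\frac12\ln\Bigl(1+\frac{k^2}{\Delta}\Bigr)\ .
\end{equation}
With $q=k^2$ this implies $\Delta_0\le\om_0^2e^{-2k^2}$. At large $k$ the longitudinal plasmons thus start out exponentially close to equipartition at the temperature $T_*$, whatever the shape of the distribution. When $\phi$ is subsequently turned on, the numbers $n_a=\epsilon_a/\om_0$ are conserved.

\section{Phase transitions}\label{pt}

As in \cite{EEV}, we read the order of the transition from the motion of the minimum of $V$. If $V''(s)>0$ everywhere, the minimum is unique and moves continuously as $\beta$ decreases. If $V''<0$ on an interval, no minimum can lie there. The minimum must then jump over this interval, since it moves from $0$ to $\infty$ as $\beta$ goes from $+\infty$ to $-\infty$. By \eq{V} the transition is of first order for $\lambda<\lambda_c$ and continuous for $\lambda>\lambda_c$, where
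\begin{equation}\label{lc}
\lambda_c=-12e^4\inf_{s>0}U''(s)\ .
\end{equation}

Suppose first that the plasmon numbers are of order unity, for instance because the oscillations have been damped away. Then $U=V_c$, and by \eq{Vc} the transition is continuous for every $\lambda/e^3>0$. Suppose next that there is any non--vanishing population of order $T_*/m_D$. By Section \ref{conv} it contributes at most $-{\rm const}/M^3$ to $U''$ at large $M$, which dominates the $M^{-7}$ of \eq{Vc}. We conclude that, {\it at order $e^3$, $\lambda_c>0$ if and only if the plasmons are populated}.

For the state of Section \ref{init} the transverse plasmons alone give an explicit bound. From \eq{eT}, $n_T\ge T_*/[6(k^2+\frac12)^{3/2}]$. At $s=3$, \eq{ST} gives $S_T''\ge12/7$ and $S_T'\le21\om/10$, and hence $-\pa_s^2\om_T\ge0.185\,(k^2+\frac72)^{-3/2}$. Since $(k^2+\frac12)(k^2+\frac72)\le(k^2+2)^2$,
\begin{equation}
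U''(3)\le\frac{CT_*}{3^{7/2}}-\frac{0.185\,T_*}{6\pi^2}\int_0^\infty\frac{k^2dk}{(k^2+2)^3}
<-1.67\times10^{-4}\,T_*\ .
\end{equation}
Whatever happens to the longitudinal modes, therefore,
\begin{equation}\label{lT}
\lambda_c>\frac{e^4T_*}{500\,m_D}\ ,
\end{equation}
which is of order $e^3$.

Much more is true when \eq{eL} is included. Let us write $U=U_T+U_L$ and study small $s$, with $\Lambda=\ln(1/s)\ge2$. The transverse cut contributes $-(T_*/4\pi^2)I_T[(s+z)^{-1/2}]$ to $U''$. In \eq{real} the term with $\Pi_T(0)=0$ gives $-T_*/8\pi M$. The other terms stay bounded, because $\Pi_T\ge1/3$ for $x\ge1$ and $\int d\nu\,\ell$ is finite. The transverse pole term is also bounded, since $n_T<T_*/\om_0$ and $|\pa_s^2\om_T|\le1/4\om_0^3$. Thus
\begin{equation}\label{UT}
U_T''=-\frac{T_*}{8\pi M}+O(T_*)\ .
\end{equation}
The cubic term is produced by the noise of the hard particles, and it needs no infra--red singularity in their distribution. In the absence of plasmons it is outweighed by the longitudinal cut, as \eq{Vc} shows. We must therefore check that the longitudinal plasmons remove this obstacle.

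Differentiating \eq{sum} and adding the pole term, we have, with $\om=\om_L$,
\begin{equation}\label{UL}
U_L''=-\frac{T_*}{16\pi\sqrt{s+1}}+\int\dk
\left[\frac{T_*}{(\om S_L')^2}-\Bigl(n_L-\frac{T_*}{\om}\Bigr)\frac{S_L''}{S_L'^{\,3}}\right]\ .
\end{equation}
The relations $q=k^2$ and $q\ge1/3x^2$ give $\om_0^2\ge1/3$, so that both $\om_0$ and $\om$ lie between constant multiples of $1+k$. We also have $\Delta_0\le\Delta<1/2$, $S_L''\le3/\Delta$ and $0\le\om-\om_0\le\Delta/2\om_0$. Using \eq{eL}, the modulus of the integrand is bounded by a constant times
\begin{equation}\label{intg}
T_*\left[\frac1{(\om S_L')^2}+\frac1{S_L'^{\,3}}
\left(\frac{k^2+k^{-2}}{1+k}\,\frac{\Delta_0}{\Delta}+\frac1{(1+k)^3}\right)\right]\ .
\end{equation}

We split the integral at $k_1=\sqrt{2\Lambda}$. For $k<k_1$ we use $S_L'\ge2/3\om$, which follows from \eq{SL}, and obtain a contribution $O(T_*k_1^7)$. For $k>k_1$ we use the dispersion relation, \eq{qb} and $\Delta\ge s$, which give
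\begin{equation}\label{sD}
\frac s\Delta=1-\frac q{k^2}\ge1-\frac{\ln(1+k^2/s)}{2k^2}\ge\frac12\ .
\end{equation}
The last step holds because $1/s\le e^{k^2/2}$ and $1+k^2\le e^{k^2/2}$ in this range. Hence $S_L'\ge\om$ and $\Delta_0/\Delta\le\om_0^2e^{-3k^2/2}$, and this part of the integral is $O(T_*)$. Altogether $U_L''=O(T_*\Lambda^{7/2})$.

We now add \eq{UT}, integrate twice and restore $m_D$. Up to terms constant or linear in $s$,
\begin{equation}\label{cubic}
U=-\frac{T_*\,e^3\phi^3}{6\pi}+O\left(\frac{T_*M^4}{m_D}\ln^{7/2}\frac{m_D}{M}\right)\ ,
\qquad M\ll m_D\ .
\end{equation}
This is the equilibrium cubic term with $T$ replaced by $T_*$. Since $U''$ is unbounded below, $\lambda_c$ is infinite. {\it In the limit of Section \ref{soft}, an initial state of uncorrelated particles has a first order transition for every isotropic distribution and every fixed $\lambda/e^3$.}

By Eqs.~(\ref{Vc}), (\ref{ST}) and (\ref{SL}), $U''$ is bounded when $s$ is bounded away from zero. For large $\lambda/e^3$ the jump therefore occurs at $M\ll m_D$, where \eq{cubic} applies. The condition that the two minima be degenerate then gives
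\begin{equation}\label{phic}
\phi_c\simeq\frac{2e^3T_*}{\pi\lambda}\ .
\end{equation}
For the uniform distribution this is $\phi_c\simeq2e^3(1+f_0)\,p_{\rm max}/3\pi\lambda$.

The adiabatic limit is not uniform in $k$. The gap between the longitudinal plasmon and the cut closes exponentially, so at finite $e$ and $t$ we can rely on \eq{eL} only below some momentum $k_c$. Requiring the gap to exceed a power of $e$ times $m_D$, we estimate $k_c^2\sim m_D^2\ln(1/e)$. The effect of this restriction can be bounded without knowing $n_L$ above $k_c$. By \eq{concave} the least favourable case is $n_L=0$ there. Let us take $k_c\to\infty$ with $M$ proportional to $1/k_c$. For $k>k_c$, Eqs.~(\ref{SL}), (\ref{eL}) and (\ref{sD}) give
\[
S_L'\ge2k(1-o(1))\ ,\qquad S_L''\le2+\frac2s\ ,\qquad n_L=\frac{T_*}{k}(1+o(1))\ .
\]
Removing these plasmons raises $U''$ by at most $(1+o(1))\,T_*/8\pi^2k_cM^2$. At $M=2/\pi k_c$ the sum of this term and $-T_*/8\pi M$ is $-T_*k_c/32$, and the logarithms in $U_L''$ are negligible in comparison. Hence
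\begin{equation}\label{lK}
\lambda_c\ge\frac38\,\frac{e^4T_*k_c}{m_D^2}\,(1-o(1))\ ,\qquad k_c\gg m_D\ .
\end{equation}
This lower bound on $\lambda_c/e^3$ diverges as $e\to0$, but only slowly.

\section{Conclusions}

The potential of a gauge theory out of equilibrium is not determined by quasi--particle occupation numbers alone. At order $e^3$ it consists of a universal convex term from the Landau cut and a concave term from the plasmons, and the order of the transition is decided by their competition. Without plasmons the transition is continuous for every isotropic distribution. An uncorrelated initial state, however, puts an energy of order $T_*$ into each soft plasmon mode. The transition is then of first order, contrary to the conclusion of \cite{EEV}, and in the adiabatic limit its cubic term depends on the distribution only through $T_*$. For a simple non--abelian group the linearized equations have the same form for each gauge boson, and $U$ is replaced by a sum over the mass eigenvalues.

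These are weak coupling statements about the shape of the potential. They do not decide whether there is a barrier at $e=0.1$ and the particular values of $\lambda$ examined in \cite{EEV}. We have not computed the nucleation rate, nor revisited the thermalization temperature.

Whether the field has time to follow the minimum is also a separate question, on which we can only give estimates. The barrier exists for a fraction $m_D/\bar p$ of an expansion time, and the field oscillates with a frequency $e(\bar p\,m_D)^{1/2}$. The comoving Hubble rate must then satisfy $H\ll e\,m_D^{3/2}\bar p^{-1/2}$. The spectrum of Section \ref{init}, on the other hand, requires $H\gg e^2\bar p$. Both conditions can be met if many charged species contribute to $m_D$, provided that they are relativistic but too heavy for the plasmons to decay into them. In the minimal model the field follows the minimum only for $H\ll e^{5/2}\bar p$. Down to $H\sim e^3\bar p$ collisions are still negligible while the barrier is crossed, so that \eq{U} and the criterion following \eq{lc} remain valid. The plasmon numbers at the onset of the transition must then be taken from a kinetic equation, which we have not solved.

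\begin{thebibliography}{99}
\bibitem{HLM} B.~I.~Halperin, T.~C.~Lubensky and S.~Ma, {\it Phys.\ Rev.\ Lett.} {\bf 32} (1974) 292.
\bibitem{AE} P.~Arnold and O.~Espinosa, {\it Phys.\ Rev.\ D} {\bf 47} (1993) 3546, hep-ph/9212235.
\bibitem{EEV} P.~Elmfors, K.~Enqvist and I.~Vilja, {\it Phys.\ Lett.} {\bf B326} (1994) 37, hep-ph/9312265.
\bibitem{RV} A.~Riotto and I.~Vilja, hep-ph/9509252.
\bibitem{MY} K.~Mukaida and M.~Yamada, {\it JCAP} {\bf 02} (2016) 003, arXiv:1506.07661.
\bibitem{CKMR} E.~Cervantes, F.~Kahlhoefer, J.~Matuszak and S.~Rosellon, arXiv:2609.27073.
\bibitem{KKLT} S.~Khlebnikov, L.~Kofman, A.~Linde and I.~Tkachev, {\it Phys.\ Rev.\ Lett.} {\bf 81} (1998) 2012.
\bibitem{KM} A.~Kurkela and G.~D.~Moore, {\it JHEP} {\bf 12} (2011) 044, arXiv:1107.5050.
\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, {\it JHEP} {\bf 01} (2003) 030.
\bibitem{BI} J.-P.~Blaizot and E.~Iancu, {\it Phys.\ Rep.} {\bf 359} (2002) 355, hep-ph/0101103.
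\bibitem{Mrow} S.~Mr\'owczy\'nski, {\it Phys.\ Rev.\ D} {\bf 77} (2008) 105022, arXiv:0801.0536.
\bibitem{ASY} P.~Arnold, D.~T.~Son and L.~G.~Yaffe, {\it Phys.\ Rev.\ D} {\bf 55} (1997) 6264.
\bibitem{RH} A.~Rajantie and M.~Hindmarsh, {\it Phys.\ Rev.\ D} {\bf 60} (1999) 096001, hep-ph/9904270.
\bibitem{Tang} Y.-L.~Tang, arXiv:1908.09796.
\bibitem{EL} M.~Eriksson and M.~Laine, arXiv:2404.06116.
\bibitem{ABS} J.~O.~Andersen, E.~Braaten and M.~Strickland, {\it Phys.\ Rev.\ D} {\bf 61} (2000) 014017.
\end{thebibliography}

\end{document}
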